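# Ergodic no-slip billiards and rolling flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a no-slip billiard, a disc exchanges linear and angular momentum at each collision. We prove that on a compact hyperbolic surface with geodesic boundary this system is ergodic exactly when $0<\gamma\le\sinh(d/2)$. Here $\gamma$ is the moment of inertia parameter and $d$ is the length of the shortest geodesic arc joining the boundary to itself. In this range the billiard map has the Kolmogorov property, and its entropy equals its positive Lyapunov exponent and is smaller than that of the specular billiard. We also construct smooth ergodic rolling flows on closed surfaces of every genus at least two. The proofs identify trajectories with plane sections of surfaces in hyperbolic three-space.

## 1. Introduction

A *no-slip billiard* is the motion of a spinning disc that travels freely on a table and bounces off a perfectly rough, perfectly elastic boundary. Each collision conserves energy but redistributes it between translation and rotation, in a proportion set by a moment of inertia parameter $\gamma$. The smooth counterpart is a ball rolling on a surface. Cox, Feres and Zhao [11] wrote the equations of the ball in a form that makes sense on any Riemannian manifold with a symmetric tensor field. They named the resulting deformations of geodesic flows *rolling flows*, and obtained no-slip billiards as their limits. On surfaces both kinds of system preserve a natural volume, and one would like to know whether they can be ergodic.

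Earlier results point toward stability. Orbits in a strip are bounded [6], polygonal tables are never ergodic [10], and the no-slip Sinai billiard has elliptic periodic orbits [16, 10]. The experiments in [9] suggest that dispersing and defocusing do not readily give ergodic no-slip billiards, and Ahmed, Cox and Wang [1] record that no example had been proved ergodic. Positive Lyapunov exponents have been seen numerically [12]. For deformations of hyperbolic geodesic flows, [11] asks how ergodicity breaks down as the moment of inertia grows, and how the exponents and the entropy respond.

This paper gives what are, to our knowledge, the first ergodic no-slip billiards and the first ergodic rolling flows. For billiards on hyperbolic surfaces with geodesic boundary it finds the exact point of breakdown.

A concrete case shows the form of the answer. Let the table be a hyperbolic pair of pants whose three boundary geodesics have length $L$. The no-slip billiard is ergodic if and only if
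$$0<\gamma\le \frac1{2\sinh (L/4)}.$$
For the uniform disc, $\gamma=1/\sqrt2$, this says $\cosh(L/2)\le 2$. If the boundary is short enough, every physical disc with positive moment of inertia moves ergodically.

The explanation is geometric. Position, velocity and spin together determine a plane in $\mathbb H^3$. Free flight leaves the plane fixed, and a collision reflects it in a mirror that meets the table along a boundary line, with a tilt determined by $\gamma$. If two mirrors intersect, the reflections generate a rotation and an island appears. If none do, there is an expanding direction, a contracting direction and a neutral one. The main difficulty is the neutral direction. The theorem of Burns and Wilkinson [7] does not apply, since the billiard map is discontinuous and rolling flows have equilibria. We use the discontinuities themselves. An invariant set leaves a trace on the orbits that graze the boundary, this trace depends on the spin alone, and it is invariant under infinitely many reflections of the spin interval.

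Several ingredients are borrowed. The unfolding of the table is Thurston's bending construction [15]. Plane sections of periodic surfaces in Euclidean space are the subject of Novikov's problem (see [2]). The ergodicity proof follows the general plan of Hopf's argument, and treats the neutral variable by holonomies, as Brin did for frame flows [5]. The islands above the threshold are analogues of the polygonal ones in [10].

Section 2 states the results. Section 3 sets up the plane sections, and Section 4 works out two examples needed later. Section 5 constructs unstable leaves. The billiard theorems are proved in Section 6 and the theorem on rolling flows in Section 7.

Hyperbolic geometry is essential to the method. We make no claim about Euclidean tables. Our rolling flows solve the generalized rolling equations of [11], with a tensor that comes from a surface in $\mathbb H^3$ and not from one in $\mathbb R^3$.

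## 2. No-slip billiards and rolling flows

### 2.1 No-slip billiards

Let $P$ be a compact, connected, oriented surface of curvature $-1$ with nonempty geodesic boundary, and let $J$ be rotation by $\pi/2$. A state is a triple $(x,u,s)$ of position, velocity and spin, with $|u|^2+s^2=1$. In the interior, $x$ follows a geodesic and $s$ is constant. On the boundary write $u=\bar u\,\mathbf t+u_\perp\mathbf n$, where $\mathbf t$ is the unit tangent and $\mathbf n=J\mathbf t$ points inward. The no-slip collision law [8, 11] is, up to the sign convention for $s$,
$$(u_\perp,\bar u,s)\mapsto(-u_\perp,\ \bar u\cos\beta+s\sin\beta,\ \bar u\sin\beta-s\cos\beta),\qquad \gamma=\tan(\beta/2),\quad 0\le\beta<\pi. \tag{1}$$

The space $Y$ of post-collision states has coordinates $(\sigma,\bar u,s)$, where $\sigma$ is arclength on $\partial P$ and $\bar u^2+s^2<1$. The billiard map $T$ preserves the probability measure $\mu$ proportional to $d\sigma\,d\bar u\,ds$. Let $d$ be the least distance between two distinct boundary lines of the universal cover of $P$.

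**Theorem 1.** *The map $T$ is ergodic if and only if $0<\gamma\le\sinh(d/2)$. In this range it has the Kolmogorov property, and so is mixing of all orders. For $\gamma>\sinh(d/2)$ it has invariant open sets of arbitrarily small positive measure.*

**Theorem 2.** *For $0<\gamma\le\sinh(d/2)$ the Lyapunov exponents of $T$ are $\lambda,0,-\lambda$, where $\lambda>0$ is the entropy of $\mu$. Moreover*
$$\operatorname{arccosh}\frac{\cosh d-\gamma^2}{1+\gamma^2}\ \le\ \lambda\ <\ \frac{\pi\operatorname{Area}(P)}{\operatorname{Length}(\partial P)}.$$

The right-hand side is the mean free path, which is also the entropy of the specular billiard map on $P$.

### 2.2 Rolling flows

Let $\mathcal N$ be a closed oriented Riemannian surface with a symmetric $(1,1)$ tensor field $\mathbb S$. The rolling flow of [11], with inertia parameter $\eta$, is defined by
$$\dot x=u,\qquad \frac{\nabla u}{dt}=-\eta s\,J\mathbb Su,\qquad \dot s=\eta\,\langle J\mathbb Su,u\rangle . \tag{2}$$
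Its generator is the geodesic spray plus a vertical field whose divergence is $-\eta s\operatorname{tr}(J\mathbb S)=0$. It conserves $|u|^2+s^2$. It therefore preserves the Liouville measure on the level $|u|^2+s^2=1$, to which we restrict it.

**Theorem 3.** *Let $\eta\in(0,1)$. Every closed oriented surface of genus at least two has a smooth negatively curved metric and a smooth symmetric tensor field $\mathbb S$ whose rolling flow is ergodic and has positive entropy. They can be chosen arbitrarily $C^\infty$-close to a fixed hyperbolic metric and to the zero tensor.*

## 3. Rolling compared to plane sections

### 3.1 A conserved vector

Let $\langle\cdot,\cdot\rangle$ be the form of signature $(-,+,+,+)$ on $\mathbb R^4$. Then $\mathbb H^3$ is the future sheet of $\langle x,x\rangle=-1$, and points at infinity are represented by future null vectors. Oriented planes $v^\perp$ correspond to points of
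$$\mathcal D=\{v:\langle v,v\rangle=1\},$$
which carries a volume invariant under linear isometries.

**Proposition 4.** *Let an oriented surface be immersed in $\mathbb H^3$ with unit normal $\mathbf e$ and shape operator $\eta\mathbb S$. Then $v=Ju+s\,\mathbf e\in\mathcal D$ is constant along solutions of (2). Thus $x$ moves along the intersection of the surface with the plane $v^\perp$.*

*Proof.* We have $\dot{\mathbf e}=-\eta\mathbb Su$, and the derivative of $Ju$ in $\mathbb R^4$ is $J\frac{\nabla u}{dt}+\eta\langle \mathbb Su,Ju\rangle\mathbf e$. Hence
$$\dot v=\Big(J\frac{\nabla u}{dt}-\eta s\,\mathbb Su\Big)+\big(\dot s+\eta\langle\mathbb Su,Ju\rangle\big)\mathbf e=0 .\qquad\square$$

### 3.2 Collisions as reflections

Put $\mathbf e=(0,0,0,1)$ and $\mathbb H^2=\mathbb H^3\cap\mathbf e^\perp$. The universal cover $\tilde P\subset\mathbb H^2$ is convex, with deck group $\Gamma$ and boundary lines $\ell_i$. Their inward unit normals satisfy $\langle\mathbf n_i,\mathbf n_j\rangle=-\cosh d_{ij}$, where $d_{ij}=\operatorname{dist}(\ell_i,\ell_j)\geq d$ for $i\ne j$. Each $\ell_i$ cuts off an open arc of $\partial\mathbb H^2$, called its *gap*. The complement of the gaps is the limit set of $\Gamma$. It is a Cantor set of measure zero in which the gap endpoints are dense.

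A vector $v=Ju+s\mathbf e\in\mathcal D$ with $|s|<1$ is a *flight*. It records an oriented geodesic of $\mathbb H^2$ and a spin. Its *spin angle* is $\theta=\arcsin s$.

Parametrize $\ell_i$ as $x(\sigma)=e^\sigma p^++e^{-\sigma}p^-$, where $p^\pm$ are null and $\langle p^+,p^-\rangle=-1/2$. The flights that enter $\tilde P$ through $\ell_i$ form the set
$$Y_i=\{-\nu\,\mathbf t(\sigma)+\bar u\,\mathbf n_i+s\,\mathbf e:\ \nu>0,\ \nu^2+\bar u^2+s^2=1\}. \tag{3}$$
Write $B_i(v)=(\langle v,\mathbf n_i\rangle,\langle v,\mathbf e\rangle)$. Then $\pm Y_i$ are the two components of $\{|B_i|<1\}\subset\mathcal D$, and on $Y_i$
$$1-|B_i|^2=-4\langle v,p^+\rangle\langle v,p^-\rangle,\qquad e^{2\sigma}=-\langle v,p^-\rangle/\langle v,p^+\rangle . \tag{4}$$
We have $Y=\bigsqcup Y_i/\Gamma$, and we regard subsets of $Y$ as $\Gamma$-invariant sets upstairs. In the coordinates (3), the volume of $\mathcal D$ is a constant multiple of $\mu$.

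Put $b=\beta/2$ and $\mathbf m_i=\cos b\ \mathbf n_i+\sin b\ \mathbf e$. Let $R_i$ be the reflection in the *mirror* $\mathbf m_i^\perp$. A flight that leaves $\tilde P$ through $\ell_j$ lies in $-Y_j$, and (1) becomes
$$Tv=-R_jv\in Y_j . \tag{5}$$
Time reversal $v\mapsto-v$ conjugates $T$ to $T^{-1}$. For $i\neq j$,
$$a_{ij}:=-\langle\mathbf m_i,\mathbf m_j\rangle=\frac{\cosh d_{ij}-\gamma^2}{1+\gamma^2}.$$
All the $a_{ij}$ are at least $1$ exactly when $\gamma\le\sinh(d/2)$. In that case write $a_{ij}=\cosh\rho_{ij}$ with $\rho_{ij}\geq0$. Let $\mathcal K_i$ be the set of future timelike or null vectors $\xi$ with $\langle\xi,\mathbf m_i\rangle\le0$. It is the closed half-space behind the mirror.

**Lemma 5.** *Suppose $\gamma\le\sinh(d/2)$, $\xi\in\mathcal K_i$ and $j\ne i$. Then $R_j\xi\in\mathcal K_j$ and*
$$|\langle R_j\xi,\mathbf m_j\rangle|\ge e^{\rho_{ij}}|\langle\xi,\mathbf m_i\rangle|.$$
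*If $k\ne i,j$, then $|\langle R_kR_j\xi,\mathbf m_k\rangle|\ge3|\langle\xi,\mathbf m_i\rangle|$.*

*Proof.* The vector $\mathbf m_j+e^{\rho_{ij}}\mathbf m_i$ is null. It pairs positively with interior points of $\tilde P$, so it points to the past and pairs nonnegatively with $\xi$. Thus $\langle\xi,\mathbf m_j\rangle\ge e^{\rho_{ij}}|\langle\xi,\mathbf m_i\rangle|$, which gives the first two claims. The third follows from $\langle R_j\xi,\mathbf m_k\rangle=\langle\xi,\mathbf m_k\rangle+2a_{jk}\langle\xi,\mathbf m_j\rangle$. $\square$

## 4. Elementary examples

**Example 6 (Bouncing between two lines).** Suppose $\gamma>\sinh(d/2)$ and $d_{ij}=d$. Then $|a_{ij}|<1$, so $\mathbf m_i$ and $\mathbf m_j$ span a positive definite plane. The group generated by $R_i,R_j$ acts orthogonally on this plane and trivially on its orthogonal complement. It fixes the spinless flight along the common perpendicular of $\ell_i$ and $\ell_j$. That flight therefore has arbitrarily small invariant open neighborhoods $U\subset Y_i\cap(-Y_j)$. By (5), $T$ exchanges $U$ and $-U$. This proves the last assertion of Theorem 1. When $\gamma=0$, the function $s^2$ is invariant and $T$ is again not ergodic.

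Now suppose $\gamma\le\sinh(d/2)$, and consider a half-orbit that alternates between $\ell_i$ and $\ell_j$. At the $n$th collision let $w_n$ be the product of the state with the current mirror normal. By (5), $w_{n+2}+2a_{ij}w_{n+1}+w_n=0$. Since $a_{ij}\ge1$, the bounded solutions form a line. Such orbits therefore lie in a hyperplane section of $\mathcal D$ and have measure zero.

**Example 7 (A collision seen from infinity).** Let $0<\beta<\pi$. The *foot* on $\ell_j$ of the ideal point $x(\sigma)+\mathbf n_j$ is the number $\sigma$. Consider a collision at $x(\sigma)$ with normal speed $\nu$, and mark incoming and outgoing quantities by $-$ and $+$. Let $\sigma^-$ be the foot of the backward endpoint of the incoming flight, and $\sigma^+$ that of the forward endpoint of the outgoing one. A flight is orthogonal to its endpoints, so
$$\bar u^-=\nu\sinh(\sigma-\sigma^-),\qquad \bar u^+=\nu\sinh(\sigma^+-\sigma). \tag{6}$$
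The law (1) is equivalent to $\bar u^\pm\sin\beta=\sin\theta^\mp+\cos\beta\sin\theta^\pm$. With $c=\theta^++\theta^-$ and $\delta=\theta^+-\theta^-$, this gives
$$\begin{aligned}
(\cos\theta^++\bar u^+)\sin\beta&=2\sin\tfrac{\beta+c}2\cos\tfrac{\beta+\delta}2,\\
(\cos\theta^--\bar u^-)\sin\beta&=2\sin\tfrac{\beta-c}2\cos\tfrac{\beta+\delta}2,\\
(\cos\theta^-+\bar u^-)\sin\beta&=2\sin\tfrac{\beta+c}2\cos\tfrac{\beta-\delta}2 .
\end{aligned}$$
The product of the last two lines is $\nu^2\sin^2\beta$. Hence every pair with $|c|<\beta$ and $|\delta|<\pi-\beta$ occurs in a collision. By (6), the ratio of the first two lines is $e^{\sigma^+-\sigma^-}$. Equivalently,
$$\tan\frac c2=\gamma\tanh\frac{\sigma^+-\sigma^-}2 . \tag{7}$$

Fix now two ideal points on the table side of $\ell_j$, and define $c$ by (7). For every $\theta$ with $|2\theta-c|<\pi-\beta$ there is a trajectory that comes from the first point with spin angle $\theta$, collides with $\ell_j$, and leaves for the second point with spin angle $c-\theta$. It depends smoothly on $\theta$.

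## 5. Unstable leaves

From now on $0<\gamma\le\sinh(d/2)$. Let $\Theta=(-\pi/2,\pi/2)$; a smaller interval will be used in Section 7. For an endpoint $p$ of a boundary line $\ell$, let $Z_p$ be the surface of flights on the table side of $\ell$ that have forward endpoint $p$ and spin angle in $\Theta$. It is an open subset of $\mathcal D\cap p^\perp$.

We need three properties of $T$.

**(U1)** An invariant set of full measure is partitioned into *leaves*. Each leaf is an open line segment in some $Y_i$, directed by a future null vector $X$ with $\langle X,\mathbf m_i\rangle<0$. The map $T^{-1}$ is defined on every leaf and sends it into a leaf.

**(U2)** Let $F$ be a measurable union of leaves and $Z$ a smooth disc transverse to the leaves. The leaves of $F$ that meet $Z$ fill a positive volume if and only if $F\cap Z$ has positive area. If parametrized discs $Z_k$ converge to $Z$ in $C^1$, then the area of $\{z:Z(z)\in F,\ Z_k(z)\notin F\}$ tends to $0$.

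**(U3)** Almost every leaf contains a segment that some $T^n$, $n\ge0$, maps onto a leaf meeting one of the $Z_p$.

The forward endpoint $\omega$ of a flight in $Y_i$ satisfies $\langle\omega,\mathbf m_i\rangle>0$. It is thus not proportional to $X$, and $\langle X,\omega\rangle\ne0$. It follows that leaves are transverse to every $Z_p$, and that the forward endpoint is injective along a leaf.

A *$u$-set* is a set that agrees almost everywhere with a measurable union of leaves. An *$s$-set* is the time reversal of a $u$-set.

**Proposition 8.** *The billiard map satisfies (U1)–(U3), and the conditional measures of $\mu$ on leaves are uniform. Every set in the Pinsker $\sigma$-algebra is a $u$-set and an $s$-set.*

*Proof. Directions.* For $v\in Y_{i_0}$ write $v_n=T^{-n}v\in Y_{i_n}$, so that $v_{n+1}=-R_{i_n}v_n$. Call $v$ *regular* if:

- all the $v_n$ are defined;
- the indices $n$ with $i_n\ne i_{n+2}$ have positive lower density;
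- $\frac1n\log(1-|B_{i_n}(v_n)|)\to0$.

Almost every $v$ is regular, by Example 6, the ergodic theorem and the Borel–Cantelli lemma.

Let $\xi^N\in\mathcal K_{i_N}$ represent the backward endpoint of $v_N$. For $0\le n\le N$ put $X^N_n=R_{i_n}\cdots R_{i_{N-1}}\xi^N$. Scale $\xi^N$ so that $X^N:=X^N_0$ satisfies $\langle X^N,\mathbf m_{i_0}\rangle=-1$. The vector $X^N$ is null and orthogonal to $v$. Lemma 5 gives $|\langle X^N_n,\mathbf m_{i_n}\rangle|\le Ce^{-\kappa n}$, where $C,\kappa>0$ depend only on the sequence $(i_n)$. Also
$$\langle X_n^N,\mathbf e\rangle=\langle X^N_{n+1},\mathbf e\rangle+2\sin b\,\langle X^N_n,\mathbf m_{i_n}\rangle,\qquad\langle X^N_N,\mathbf e\rangle=0 .$$
Summing and enlarging $C$, we obtain
$$|B_{i_n}(X^N_n)|\le Ce^{-\kappa n}\qquad(0\le n\le N). \tag{8}$$
In the frame of (3), a null vector $X\perp v$ satisfies
$$\nu\langle X,\mathbf t\rangle=B(X)\cdot B(v),\qquad\langle X,x\rangle^2=\langle X,\mathbf t\rangle^2+|B(X)|^2, \tag{9}$$
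so the $X^N$ are bounded.

The half-spaces $R_{i_0}\cdots R_{i_{N-1}}\mathcal K_{i_N}$ are nested, and their round caps at infinity shrink to a point. Otherwise their unit normals $M_N$ would converge to some $M$, and an interior point $\xi$ of the limiting cap would have $\langle\xi,M\rangle<0$. But Lemma 5 gives $\langle\xi,M_N\rangle\to0$. Hence $X^N$ converges to a null vector $X\perp v$ that depends only on $(i_n)$. The limits $X_n$ of the $X_n^N$ satisfy (8).

*Leaves.* Let $W(v)$ be the set of points $v+tX\in\mathcal D$ with the same past itinerary as $v$. It is defined by the conditions
$$|B_{i_n}(v_n+(-1)^ntX_n)|<1,\qquad n\ge0 .$$
Each condition defines an open interval containing $0$, and the first of these is bounded. For bounded $t$, all but finitely many conditions hold by (8) and regularity. So $W(v)$ is an open segment of regular points, and (U1) follows.

*Holonomy.* Let $Z_1,Z_2$ be small transverse discs, and let $H$ be the map from $Z_1$ to $Z_2$ that slides points along leaves. We claim that $H$ preserves the flux measure $|\iota_X\mathrm{vol}|$.

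Call the open set of states with given $i_0,\dots,i_N$ an $N$-cell. On such a cell $X^N$ is a smooth vector field with straight integral curves, and it preserves volume. To see this, write flights as
$$\tau(1,\cos\alpha,\sin\alpha,0)\pm\sqrt{1-s^2}\,(0,-\sin\alpha,\cos\alpha,0)+s\mathbf e,$$
with the sign chosen so that $\alpha$ is the backward endpoint. The volume is a constant multiple of $d\tau\,d\alpha\,ds$, and $T^{-N}$ carries $X^N$ to a field $f(\alpha)\partial_\tau$.

By the theorems of Lusin and Egorov, the domain of $H$ is exhausted, up to a null set, by compact sets $E$ with the following properties. On $E$ the vector $X$ is continuous, $X^N\to X$ uniformly, and the bounds in (8) and in the definition of regularity are uniform. Moreover the segments $[z,Hz]$ extend a fixed amount within their leaves.

For large $N$, the line through $z\in E$ in direction $X^N$ meets $Z_2$ at a point $H_Nz$, and $H_N\to H$ uniformly. The segment $[z,H_Nz]$ stays in the $N$-cell of $z$. This follows from (8) for the conditions with $n$ beyond a fixed $n_0$, and from convergence for the others. So $H_N$ is injective on $E$ and preserves the flux of $X^N$. Its Jacobian converges uniformly to the ratio of the flux densities of $X$ at $z$ and at $Hz$. Every neighborhood of the compact set $HE$ contains $H_NE$ for large $N$. Therefore the flux through $HE$ is at least the flux through $E$. The same inequality for $H^{-1}$ proves the claim.

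Apply the claim to the level surfaces of $\langle\cdot,\mathbf m_{i_0}\rangle$ and use Fubini's theorem. This gives the uniform conditional measures and the first part of (U2). For the second part take a compact $E\subset F\cap Z$ on which $X$ is continuous and the leaves extend a fixed amount to both sides. In the parametrizations, the holonomies from $E$ to $Z_k$ converge uniformly to the identity and their Jacobians tend to $1$. Their images thus cover all of $E$ except a set whose area tends to $0$.

*Cutting.* Measure the length of a segment in $Y_i$ by the variation of $\langle\cdot,\mathbf m_i\rangle$, which is at most $2$. By Lemma 5 and Example 6, the future itinerary cannot be constant along a typical leaf $W$, since the lengths of its images would be unbounded. So for some $n$, the set $T^nW$ is a leaf whose forward endpoints fill an open arc contained in no gap. This arc meets the limit set and hence contains a gap endpoint. This proves (U3).

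*The Pinsker algebra.* Points of a leaf approach one another exponentially under $T^{-1}$. For the coordinates $(\bar u,s)$ this is (8). For $\sigma$ it follows from (4), because the two affine functions $t\mapsto\langle v_n+tX_n,p^\pm\rangle$ have no zero for $|t|<C^{-1}e^{\kappa n/2}$.

Partition $Y$ into finitely many coordinate boxes. By Borel–Cantelli, almost every backward orbit approaches the faces of the boxes at most subexponentially. All points of its leaf then eventually visit the same boxes. So the past tail $\sigma$-algebra of the partition consists of $u$-sets. The Pinsker algebra is the same for $T$ and $T^{-1}$, and is generated by the tail algebras of any increasing sequence of finite partitions that separates points [14]. It therefore consists of $u$-sets, and by time reversal also of $s$-sets. $\square$

## 6. Grazing orbits and ergodicity

The next proposition uses only (U1)–(U3), time reversal, and the billiard rule for flights with spin angle in $\Theta$. It holds both for $\Theta=(-\pi/2,\pi/2)$ and, when $\beta<\pi/2$, for $\Theta=(\beta-\pi/2,\pi/2-\beta)$. Inclusions between measurable sets are meant up to null sets.

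**Proposition 9.** *If $T^nF$ is both a $u$-set and an $s$-set for every $n\ge0$, then $F$ or its complement is null.*

### 6.1 Traces on grazing orbits

Let $\ell$ be a boundary line of period $L$, with endpoints $p$ and $\bar p$. For $p=p^+$, introduce coordinates $(A,D,\theta)$ near the flights asymptotic to $\ell$ by
$$A=-\langle v,p\rangle,\qquad D=-\langle v,\bar p\rangle,\qquad B(v)=\sqrt{1+4AD}\,(\cos\theta,\sin\theta).$$
For $p=p^-$ change the signs of $A$, $D$ and $\langle v,\mathbf n\rangle$. When $AD=0$, the coordinate $\theta$ is the spin angle. We have $Z_p=\{A=0,\ D>0,\ \theta\in\Theta\}$. The surface $Z'=\{D=0,\ A>0,\ \theta\in\Theta\}$ consists of flights coming from $\bar p$. A generator $g\in\Gamma$ of the stabilizer of $\ell$ acts by
$$g(A,D,\theta)=(e^{-L}A,e^LD,\theta). \tag{10}$$

For a $u$-set $F$, represented by a union of leaves, define
$$\Theta_p(F)=\big\{\theta\in\Theta:\ \{D>0:(0,D,\theta)\in F\}\text{ has positive length}\big\}.$$
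By (U2), this is well defined up to a null set.

Fix a line $\ell_j\ne\ell$. Let $\mathcal C$ be the set of numbers $c$ given by (7), where $\sigma^-$ is the foot of $\bar p$ on $\ell_j$, and $\sigma^+$ is the foot of an arbitrary gap endpoint $p'$ not belonging to $\ell_j$. The set $\mathcal C$ contains $0$, has no isolated points, and accumulates at $\pm\beta$. Put
$$I_c=\{\theta\in\Theta:\ c-\theta\in\Theta,\ |2\theta-c|<\pi-\beta\}.$$

*The intervals $I_c$, $c\in\mathcal C$, cover $\Theta$.* For the smaller choice of $\Theta$ we have $I_0=\Theta$. For the larger one, note that the gap of $\ell_k$ projects to an interval of $\ell_j$ of length $2\operatorname{arcsinh}(1/\sinh d_{jk})\le2/\sinh d$. The function in (7) is $\gamma$-Lipschitz, and $\sinh d\ge2\gamma\sqrt{1+\gamma^2}$. So the components of $[-\beta,\beta]\setminus\overline{\mathcal C}$ have length at most $(1+\gamma^2)^{-1/2}=\cos(\beta/2)<\pi-\beta$. This suffices.

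**Lemma 10.** *The set $\Theta^u(F):=\Theta_p(F)$ does not depend on $p$. For every $c\in\mathcal C$,*
$$c-\big(\Theta^u(F)\cap I_c\big)\subset\Theta^u(TF).$$

*Proof.* We treat two families of trajectories from $\bar p$ to a gap endpoint $p'$ at the same time.

- The direct flights, where $p'$ is not an endpoint of $\ell$. Put $n=0$, $q=p'$, $I=\Theta$ and $\psi(\theta)=\theta$.
- The trajectories of Example 7, with one collision at $\ell_j$. Put $n=1$, $q=R_jp'$, $I=I_c$ and $\psi(\theta)=c-\theta$.

It is enough to prove that $\psi(\Theta_p(F)\cap I)\subset\Theta':=\Theta_{p'}(T^nF)$.

The initial flights form a curve in $Z'\cap q^\perp$, parametrized by $\theta\in I$. On $Z'$ the vector $\partial_A$ is a nonzero multiple of $\bar p$. Also $\langle\bar p,q\rangle\ne0$, since these null vectors are not proportional. (When $n=1$ they lie on opposite sides of a mirror.) So near the curve, $\mathcal D\cap q^\perp$ is a graph $A=a(D,\theta)$. The map $T^n$ embeds this graph in $Z_{p'}$. The spin angle of the image is a smooth function $\Psi(D,\theta)$ with $\Psi(0,\theta)=\psi(\theta)$.

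By (10), the image of the graph under $g^k$ is
$$Z_k(D,\theta)=\big(e^{-kL}a(e^{-kL}D,\theta),\ D,\ \theta\big).$$
These surfaces converge to $Z_p$ in $C^1$ on compact subsets of $(0,\infty)\times I$. Let $E$ be such a compact subset with $\{0\}\times E\subset F$. By (U2), $Z_k(D,\theta)\in F$ for all $(D,\theta)\in E$ outside a set whose area tends to $0$. For these points, $T^ng^{-k}Z_k(D,\theta)\in T^nF\cap Z_{p'}$. By Fubini's theorem, almost every point of $T^nF\cap Z_{p'}$ has spin angle in $\Theta'$. Hence
$$1_{\Theta'}\big(\Psi(e^{-kL}D,\theta)\big)\to1\quad\text{in measure on }E.$$

The functions $\Psi(e^{-kL}D,\theta)$ converge to $\psi(\theta)$ in $C^1$, so they push area forward to measures with uniformly bounded densities. Approximating $1_{\Theta'}$ in $L^1$ by continuous functions, we see that the same sequence converges in measure to $1_{\Theta'}(\psi(\theta))$. Thus $\psi(\theta)\in\Theta'$ almost everywhere on $E$. $\square$

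**Lemma 11.** *If $F$ is a $u$-set of positive measure, then the length of $\Theta\setminus\Theta^u(T^nF)$ tends to $0$ as $n\to\infty$.*

*Proof.* Put $\Theta_n=\Theta^u(T^nF)$. By (U2) and Fubini's theorem, the conditional measures on leaves are equivalent to length. With (U3) and (U2), this shows that some $\Theta_n$ has positive length.

Applying Lemma 10 twice with the same $c$ gives $\Theta_n\subset\Theta_{n+2}$, because the $I_c$ cover $\Theta$. Let $E_0$ and $E_1$ be the increasing unions over even and odd $n$. Now apply the lemma with $c$ and a nearby $c'\in\mathcal C$, in both orders. On any compact subinterval of $I_c$, each $E_i$ is invariant under the translations by $\pm(c'-c)$, once $c'$ is close enough to $c$.

These translations are nonzero and arbitrarily small, so $E_i$ is null or of full measure in $I_c$. As $\Theta$ is connected, the same alternative holds in $\Theta$. One of $E_0,E_1$ has positive length, and by Lemma 10 so does the other. Both therefore have full measure. $\square$

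For an $s$-set $G$, define $\Theta^s(G)$ in the same way, using $Z'$ in place of $Z_p$. Time reversal gives $\Theta^s(G)=-\Theta^u(-G)$.

**Lemma 12.** *If $F$ is a $u$-set, $G$ is an $s$-set and $F\cap G$ is null, then $\Theta^u(F)\cap\Theta^s(G)$ is null.*

*Proof.* Otherwise there is a compact set $K$ of positive volume, consisting of triples $(A,D,\theta)$ with $A,D>0$, $(0,D,\theta)\in F$ and $(A,0,\theta)\in G$. By (U2) and its time reversal, for large $k$ most points of $K$ satisfy
$$(e^{-kL}A,D,\theta)\in F\quad\text{and}\quad(A,e^{-kL}D,\theta)\in G.$$
By (10), these two flights are the same point of $Y$. So $F\cap G$ has positive measure. $\square$

*Proof of Proposition 9.* Lemma 11, applied to $Y$, gives $\Theta^u(Y)=\Theta$, and therefore $\Theta^s(Y)=\Theta$. Let $G=T^nF$, with complement $G^c$. Almost every $\theta$ lies in $\Theta^s(G)$ or in $\Theta^s(G^c)$. By Lemma 12, it then fails to lie in $\Theta^u(G^c)$ or in $\Theta^u(G)$, respectively. So $\Theta^u(T^nF)\cap\Theta^u(T^nF^c)$ is null for every $n$. If both $F$ and $F^c$ had positive measure, this would contradict Lemma 11. $\square$

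*Proof of Theorem 1.* For $0<\gamma\le\sinh(d/2)$, Propositions 8 and 9 show that the Pinsker algebra is trivial. This is the Kolmogorov property. The remaining values of $\gamma$ were treated in Example 6. $\square$

### 6.2 Lyapunov exponents and entropy

*Proof of Theorem 2.* For $x\in\mathbb H^3$ define a Euclidean norm by $\|X\|_x^2=\langle X,X\rangle+2\langle X,x\rangle^2$. On $T_v\mathcal D=v^\perp$ use this norm at the collision point of $v$. By (3) it is comparable with the coordinate norm up to a factor $C/\nu$, whose logarithm is integrable.

Let $x_0,x_1,\dots$ be the collision points of an orbit, on the lines $\ell_{j_0},\ell_{j_1},\dots$. Put $x_n^*=R_{j_1}\cdots R_{j_n}x_n\in v^\perp$. By (5), $\|dT^nX\|_{x_n}=\|X\|_{x_n^*}$. The singular values of $dT^n$ are therefore $1$ and $\exp(\pm\operatorname{dist}(x_0,x_n^*))$. By Kingman's theorem the exponents are $\lambda,0,-\lambda$, with
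$$\lambda=\inf_n\frac1n\int\operatorname{dist}(x_0,x_n^*)\,d\mu .$$
The term $n=1$ is the mean free path, which equals $\pi\operatorname{Area}(P)/\operatorname{Length}(\partial P)$ by Santaló's formula. The term $n=2$ is strictly smaller, because $x_2^*\notin\mathbb H^2$ and the path $x_0x_1^*x_2^*$ has a corner. Lemma 5 gives the stated lower bound and, with Example 6, shows that $\lambda>0$.

Let $\zeta$ be the partition into leaves. It is measurable and $T^{-1}\zeta$ refines it, so $h_\mu(T)\ge H(T^{-1}\zeta\mid\zeta)$ by [14]. Let $\Lambda(v)\ge1$ be the factor by which $T$ expands the length used in Proposition 8. The conditional information at $v$ is
$$\log\Lambda(v)+\log|W(v)|-\log|W(Tv)|\ \ge 0.$$
By (8) and (9), leaves are tangent to the Oseledets direction of $\lambda$, so the Birkhoff averages of $\log\Lambda$ tend to $\lambda$. A measurable coboundary does not change this limit. Thus $h_\mu(T)\ge\lambda$.

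For the reverse inequality fix a finite partition into coordinate boxes and $\delta>0$. For almost every $v$ and all large $n$, the points $T^kv$, $k\le n$, stay at distance at least $e^{-\delta n}$ from the faces of the boxes and from $|B|=1$. By Oseledets' theorem, the vectors $X\in v^\perp$ with $\|X\|_{x_k^*}\le e^{-3\delta n}$ for all $k\le n$ fill a volume at least $e^{-(\lambda+C\delta)n}$, where $C$ is absolute. By (4) and (5), the corresponding states $\sqrt{1-\langle X,X\rangle}\,v+X$ have the same itinerary as $v$ up to time $n$ and visit the same boxes. The Shannon–McMillan–Breiman theorem now gives $h_\mu(T)\le\lambda+C\delta$. $\square$

## 7. Rounded edges and ergodic rolling flows

### 7.1 The surface

Let $P$ be a sphere with at least three holes, all of whose boundary geodesics have the same small length $L$. Its double $\mathcal N$ can have any genus at least two. By the collar lemma, $d\to\infty$ as $L\to0$. Take $0<\beta<\pi/3$. For small $L$ we then have $\rho_{ij}>0$ and $e^{\rho_{ij}}\ge e^{d_{ij}}/4$.

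For each $\ell_i$ choose, $\Gamma$-equivariantly, another boundary line. Call this line and its translates under the stabilizer of $\ell_i$ *marked*. Consider the ideal triangle spanned by $\ell_i$ and an endpoint of a marked line $\ell_j$. Its spikes are asymptotic to $\ell_i$ and $\ell_j$, so it lies at positive distance from all the other boundary lines. Fix $\varepsilon\in(0,1)$ such that all these distances exceed $2\varepsilon$.

The images of $\tilde P$ under the reduced words in the $R_i$ form a creased immersion of the universal cover of $\mathcal N$ in $\mathbb H^3$. We round the creases as follows. Put $\mathbf k=\sin b\ \mathbf n-\cos b\ \mathbf e$. Choose a smooth even function $\varphi$ with $\varphi(\tau)=|\tau|$ for $|\tau|\ge\tanh\varepsilon$ and $\varphi''>0$ elsewhere. Replace the $\varepsilon$-neighborhood of each crease by the *collar*
$$\frac{x(\sigma)+y(\tau)}{\sqrt{1-|y(\tau)|^2}},\qquad y(\tau)=\tau\cos b\ \mathbf m+\varphi(\tau)\sin b\ \mathbf k,\qquad|\tau|\le\tanh\varepsilon .$$
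The result is a smooth equivariant immersion. Its metric and shape operator descend to $\mathcal N$, and we let $\eta\mathbb S$ be the shape operator. As $\beta\to0$, they converge smoothly to the hyperbolic metric of the double and to $0$. It remains to show that this rolling flow is ergodic with positive entropy.

### 7.2 The return map

By Proposition 4, an orbit in a collar follows the zero set of $H(\sigma,\tau)=\langle v,x(\sigma)+y(\tau)\rangle$. The derivative $\dot\tau$ is a nonvanishing multiple of $\partial_\sigma H$, and on the zero set
$$(\partial_\sigma H)^2=1-|B(v)|^2+\langle v,y(\tau)\rangle^2 .$$
Let $Q(v)$ be the minimum of the right-hand side over $\tau$. Since $\varphi$ is convex, $|\langle v,y(\tau)\rangle|$ has no critical points other than its minima. An orbit that enters the collar therefore behaves in one of three ways.

- If $Q>0$, it *passes* through the collar.
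- If $Q=0$, it stays in the collar forever. These $v$ form a null set.
- If $Q<0$, it turns back and continues along the geodesic on which it arrived.

A flight that crosses the boundary line has $|B|<1$ and always passes. A flight with $|B|\ge1$ can have $Q>0$, or $Q=0$ with $|B|>1$, only if $\langle v,y(\tau)\rangle$ never vanishes. Then $B$ makes an angle less than $b$ with $\pm\mathbf k$, which forces $|s|>\cos\beta$. Every passing flight has $|B|<\cosh\varepsilon$.

Redefine $Y_i\subset\mathcal D$ as the open set of vectors of orbits that pass through the collar of $\ell_i$ into $\tilde P$, and put $Y=\bigsqcup Y_i/\Gamma$. If the next collar passed is that of $\ell_j$, we say that the state has *label* $j$. The reflection $R_j$ brings the new sheet back to $\tilde P$. It preserves the unit normal field and reverses $J$, so the next state is $Tv=-R_jv$.

Almost every orbit passes infinitely many collars, since the limit set is null. The rolling flow thus has a cross-section consisting of two copies of $Y$, one for each half of $\mathcal N$. The return map applies $T$ and exchanges the copies. The induced measure has a smooth positive density. For flights with spin angle in
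$$\Theta=(\beta-\pi/2,\ \pi/2-\beta),$$
the states and the rule for $T$ are those of the billiard.

We use the following facts from Pesin theory [13, 3], for a smooth flow preserving a smooth measure on a compact manifold. Almost every point with a positive exponent has an unstable manifold. On each Pesin block, the holonomy along local unstable manifolds is absolutely continuous, and its Jacobian tends uniformly to $1$ as the transversals approach each other in $C^1$. Invariant sets are, up to null sets, unions of unstable manifolds. The entropy is the integral of the sum of the positive exponents.

**Lemma 13.** *Almost every orbit has a positive exponent, and $T$ satisfies (U1) and (U2).*

*Proof.* Almost every orbit passes collars with positive frequency. At a state in $Y_i$, take a tangent vector that varies $v$ in a null direction $X$ with $\langle X,\mathbf m_i\rangle<0$. For example, the direction $R_i\xi$ will do, where $\xi$ is the backward endpoint of a flight $-R_iv$ in the preceding sheet. By Lemma 5, the derivative of $\langle\cdot,\mathbf m\rangle$ at the $n$th passage grows exponentially in $n$. This function is smooth on the compact part of the phase space over a collar, so there is a positive exponent.

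Let $v$ and $v'$ belong to two points of one unstable manifold in the universal cover, and let $x(t)$ be the path of the first point. Then $\|v'-v\|_{x(t)}\to0$ as $t\to-\infty$. Hence $X=v'-v$ satisfies $\langle X,X\rangle=0$ and $\langle X,x(t)\rangle\to0$. If it is nonzero, $X$ represents the limit of $x(t)$ at infinity. The backward path crosses a nested sequence of mirrors at positive distances, so this limit lies strictly behind the mirror of $\ell_i$.

Off the equilibria, the kernel of $dv$ is the flow direction. Thus $v$ immerses each unstable manifold in a null line. Define the leaves to be the components in which the weak unstable manifolds of points of Pesin blocks meet the cross-section. Then (U1) holds. Property (U2) follows from the statement about holonomy, applied to transversals saturated by the flow, as in the proof of Proposition 8. $\square$

### 7.3 Every leaf reaches a grazing orbit

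**Lemma 14.** *If $L$ is small enough, $T$ satisfies (U3).*

*Proof.* Let $W\subset Y_i$ be a leaf, with points $v+tX$, and let $W_j$ be the open subset with label $j$.

*Each $W_j$ is an interval.* Every point $\xi$ of $\mathbb H^3$, and every ideal point other than $X$, lies on the plane $(v+tX)^\perp$ for exactly one value $t=t(\xi)$. For $k\ne i$, let $[t_\tau^-,t_\tau^+]$ be the range of $t(\cdot)$ on the closure of the curve $\tau=\text{const}$ in the collar of $\ell_k$. By the description of $H$ above, for $t\in W$ the corresponding function $Q_k$ satisfies
$$Q_k>0\iff t\in\bigcap_\tau(t_\tau^-,t^+_\tau),\qquad Q_k\ge0\iff t\in V_k:=\bigcap_\tau[t^-_\tau,t^+_\tau].$$
Both sets are intervals, and $V_k$ contains the values of $t(\cdot)$ at the endpoints of $\ell_k$.

Suppose $t_1<t<t_2$ with $t_1,t_2\in W_j$ and $t\notin W_j$. Then $Q_j>0$ throughout $[t_1,t_2]$. So $t\in V_k$ for some $k$ whose $\varepsilon$-neighborhood the flight meets between those of $\ell_i$ and $\ell_j$. The order of these three disjoint convex sets along the flight is constant on $V_k\cap[t_1,t_2]$. Hence $t_1,t_2\notin V_k$, and $V_k\subset(t_1,t_2)$. But $V_k$ contains a flight asymptotic to $\ell_k$. Such a flight stays in the neighborhood of $\ell_k$ along a whole ray, so it cannot meet that neighborhood between the other two. This is a contradiction.

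The $W_j$ cover almost all of $W$. A point without a label is an endpoint of some $V_k$, or else its forward endpoint is in the limit set. Let $\Sigma$ be the interval of feet on $\ell_i$ of the forward endpoints of $W$.

*If $|\Sigma|\le2L$, some $TW_j$ is at least twice as long as $W$.* The projection of $\ell_j$ to $\ell_i$ has length at least $4e^{-d_{ij}}$ and at most $O(e^{-d})$. These projections are pairwise disjoint, as in the proof of Basmajian's identity [4].

A flight with label $j$ comes within $\varepsilon$ of $\ell_j$ at a point whose distance $r$ from $\ell_i$ is at least $d-1$. From there on, $r$ increases at rate at least $1/2$ per unit length, while the projection to $\ell_i$ moves at rate at most $1/\cosh r$. So the projection of $\ell_j$ lies within $O(e^{-d})$ of $\Sigma$. Summing over the labels that occur,
$$\sum_je^{-\rho_{ij}}\le\sum_j4e^{-d_{ij}}\le2L+O(e^{-d})<\frac12$$
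for small $L$. Hence $|W_j|\ge2e^{-\rho_{ij}}|W|$ for some $j$, and $|TW_j|\ge2|W|$ by Lemma 5.

Lengths are bounded by $2\cosh\varepsilon$. After finitely many such steps we therefore reach a leaf with $|\Sigma|>2L$.

*If $|\Sigma|>2L$, then $W$ or some $TW_j$ meets a surface $Z_p$.* The forward endpoints of $W$ include three consecutive endpoints of marked lines, which alternate between the types $p^+$ and $p^-$. Put $\theta_0=\pi/2-\beta$. Since $s$ is affine along $W$, it is impossible to have $\theta\le-\theta_0$ at each $p^+$ among the three and $\theta\ge\theta_0$ at each $p^-$. By symmetry, suppose that $\theta>-\theta_0$ at the endpoint $p^+$ of a marked line $\ell_j$. If $\theta<\theta_0$, then $W$ meets $Z_{p^+}$.

Suppose instead that $\theta\ge\theta_0$. The neighboring flights whose endpoints lie in the gap of $\ell_j$ have label $j$, by the choice of $\varepsilon$. As their endpoints tend to $p^+$, the collision coordinate $\sigma$ tends to $+\infty$, and by (1)
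$$(\bar u^+,s^+)\to(\cos(\beta-\theta),\sin(\beta-\theta)).$$
Since $\beta<\pi/3$, we have $\beta-\theta\in\Theta$, and in particular the limit of $\bar u^+$ is positive. By (6), $\sigma^+\to+\infty$. So the forward endpoints of $TW_j$ sweep across gap endpoints while the spin angle lies in $\Theta$. $\square$

*Proof of Theorem 3.* Fix $L$ as in Lemma 14, and take $\beta$ small enough for the metric and $\mathbb S$ to be as close as required to the hyperbolic metric and to $0$. A flow-invariant set meets the two copies of $Y$ in sets $F$ and $TF$, where $T^2F=F$. Both are $u$-sets and, by time reversal, $s$-sets. By Lemmas 13 and 14, Proposition 9 applies, so $F$ or its complement is null. Almost every orbit meets the cross-section, and therefore the flow is ergodic. Its entropy is positive by Lemma 13 and Pesin's formula. $\square$
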